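\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Multiphoton instabilities and the limits of frequency conversion in weakly tapered fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the spectra into which a continuous pump wave can be converted in a Kerr fiber when the power, the seed and the nonuniformity of the fiber are arbitrarily weak. We use the bidirectional wave equation with an arbitrary dispersion law. We prove that a photon distribution is accessible if and only if its mean frequency and its mean propagation constant equal those of the pump. In a fiber with two zero-dispersion points, the pump can be depleted completely anywhere between the two points where the dispersion curve touches its double tangent, and cannot be converted outside them. This range is strictly wider than the range of four-wave mixing instabilities, by a factor $\sqrt3$ for quartic dispersion.
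\end{abstract}

\section*{\small{INTRODUCTION}}

A monochromatic wave in a Kerr fiber can decay by four-wave mixing (FWM), in which two of its photons are replaced by a red-shifted and a blue-shifted one \cite{agrawal}. At low power this requires $2\beta(\omega_0)=\beta(\omega_0+\delta)+\beta(\omega_0-\delta)$, where $\beta$ is the propagation constant and $\omega_0$ the pump frequency. Tapered and photonic crystal fibers often have two zero-dispersion (ZD) points, and the condition can then be met at detunings comparable to $\omega_0$. FWM is one of the mechanisms that start supercontinuum generation in these fibers \cite{dudley}.

Biancalana, Skryabin and Ortigosa-Blanch \cite{bso} analyzed this situation with a wave equation that retains the entire function $\beta(\omega)$ and both directions of propagation. They reduced linear stability to a quartic equation, and found numerically that the frequencies of maximal gain, plotted against $\omega_0$, form a closed curve. They concluded that the instabilities die out when the pump is moved far enough into normal dispersion. Related work treats dispersion-flattened fibers \cite{yu}, experiments in normal dispersion \cite{harvey} and fibers with three ZD points \cite{stark}. The most general criteria known to us cover arbitrary dispersion \cite{at} and sidebands that travel backward or have negative frequency \cite{ab}. These criteria describe processes that consume two pump photons. They do not say whether a pump outside the closed curve is safe from depletion, or which spectra a pump can produce.

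Two other lines of work bear on these questions. Erkintalo {\em et al.} \cite{erkintalo} showed that a cascade of mismatched FWM steps can act as one phase-matched process of higher order, and its efficiency with two strong pumps was studied in \cite{webb}. It is also known that a slow sweep of the mismatch can drive a given three- or four-wave process to nearly complete conversion. This autoresonant, or adiabatic, conversion has been worked out for the coupled-mode equations of the selected waves \cite{yaakobi,porat,bahar}. We borrow both ideas.

In this paper we answer both questions for the wave equation of \cite{bso}, allowing the fiber to depart from its nominal dispersion by an arbitrarily small amount. The conservation laws impose two conditions on the output spectrum. We prove that there are no others: every spectrum that meets them is produced, to any accuracy, by a single multiphoton process in a linear taper. The proof controls all sidebands and backward waves up to full depletion of the pump. It yields the exact range of convertible pump frequencies and the optimal conversion efficiencies. To our knowledge this characterization is new.

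\section*{\small{MODEL EQUATION AND CONSERVATION LAWS}}

As in \cite{bso}, the nonlinear polarization is $\bar\chi_3|E|^2E$, and loss, Raman scattering and harmonic generation are omitted. A real propagation constant is meaningful only in a transparency window $W=[\omega_{\min},\omega_{\max}]$, $\omega_{\min}>0$, and we keep only the frequencies in it. On $W$ the function $\beta$ is smooth and positive but otherwise arbitrary, and $\omega_0$ is an interior point. We write
\[
E=\sum_j E_j(z)e^{-i\omega_jt},\qquad \omega_j=\omega_0+j\Omega\in W,
\]
where the spacing $\Omega$ may be as small as we like. The wave equation becomes
\begin{equation}\label{model}
\ddot E_j+\beta^2(\omega_j,z)E_j+g\,\omega_j^2\,(|E|^2E)_j=0,\qquad g=\bar\chi_3/c^2>0 .
\end{equation}
Dots denote $d/dz$, and the dependence of $\beta$ on $z$ describes the taper. With $u_j=E_j/\omega_j$ and $\beta_j=\beta(\omega_j,z)$, the forward and backward amplitudes are
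\begin{equation}\label{ab}
a_j=\frac{\beta_ju_j-i\dot u_j}{\sqrt{2\beta_j}},\qquad
\bar b_j=\frac{\beta_ju_j+i\dot u_j}{\sqrt{2\beta_j}},
\end{equation}
and $|a_j|^2$, $|b_j|^2$ are proportional to the photon fluxes. Invariance under phase and time shifts gives, for any taper, the conserved quantities
\[
N=\sum_j(|a_j|^2-|b_j|^2),\qquad Q=\sum_j\omega_j(|a_j|^2-|b_j|^2).
\]
The Hamiltonian of (\ref{model}) is
\begin{equation}\label{H}
H=\sum_j\left(|\dot u_j|^2+\beta_j^2|u_j|^2\right)+\frac g2\langle|E|^4\rangle
=\sum_j\beta_j(|a_j|^2+|b_j|^2)+\frac g2\langle|E|^4\rangle ,
\end{equation}
where the brackets denote the time average. Since $\dot H=\sum_j2\beta_j\dot\beta_j|u_j|^2$, we have
\begin{equation}\label{dH}
|\dot H|\le 2H\sup_{\omega}|\partial_z\ln\beta| .
\end{equation}

Consider first a uniform fiber. A continuous wave of intensity $P=|E_0|^2$ has the wave number $K_0=K(\omega_0)$, where $K^2(\omega)=\beta^2(\omega)+gP\omega^2$. For sidebands $\omega_\pm=\omega_0\pm\delta$, with $K_\pm=K(\omega_\pm)$ and $k_\pm^2=K_\pm^2+gP\omega_\pm^2$, the quartic of \cite{bso} reads
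\begin{equation}\label{quartic}
\left[k_+^2-(K_0+\kappa)^2\right]\left[k_-^2-(K_0-\kappa)^2\right]=g^2P^2\omega_+^2\omega_-^2 .
\end{equation}
All its roots are real whenever
\begin{equation}\label{mid}
K_++K_->2K_0 .
\end{equation}
Indeed, at $\kappa=K_0(K_+-K_-)/(K_++K_-)$ we have $0<K_0\pm\kappa<K_\pm$, so the left side of (\ref{quartic}) exceeds the right side. The left side vanishes at $K_0-k_-$ and $k_+-K_0$, which lie on either side of this point, and it grows as $\kappa\to\pm\infty$. This gives four real roots.

Nonlinear stability follows from the standard energy argument behind Landau's criterion \cite{landau,holm}. Let $k(\omega)$ be the tangent to $K$ at $\omega_0$, and $k_j=k(\omega_j)$. The conserved quantity $H-\sum_jk_j(|a_j|^2-|b_j|^2)+gP^2/2$ equals
\begin{equation}\label{F}
\sum_j|\dot u_j-ik_ju_j|^2+\sum_j\left[K^2(\omega_j)-k_j^2\right]|u_j|^2+\frac g2\left\langle(|E|^2-P)^2\right\rangle
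\end{equation}
and vanishes on the pump. If $|k|<K$ for $\omega\ne\omega_0$, all its terms are nonnegative. The power outside any fixed neighborhood of $\omega_0$ then stays small for all $z$ if the initial perturbation is small.

Condition (\ref{mid}) involves only symmetric chords of the dispersion curve, while (\ref{F}) requires the whole curve to lie above the tangent. To see what happens between the two, we allow weak nonuniformity. We call a probability distribution $\mu$ on $W$ {\em accessible} if there is a sequence of fibers $0\le z\le L$, of any lengths, and of solutions of (\ref{model}), along which:
\begin{itemize}
\item[(a)] $\sup|\beta(\omega,z)-\beta(\omega)|\to0$ and $\int_0^L\sup_\omega|\partial_z\beta|\,dz\to0$;
\item[(b)] $\sup|E|\to0$;
\item[(c)] at $z=0$, the fraction of photons outside the forward pump line tends to zero;
\item[(d)] at $z=L$, the fraction of backward photons tends to zero, and the distribution of the forward photons converges weakly to $\mu$.
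\end{itemize}
The second requirement in (a) prevents a grating from supplying a finite momentum per photon. These limits do not change if $\beta_j$ in (\ref{ab}) is altered by a vanishing amount.

\medskip\noindent{\bf Main result.} {\em A distribution $\mu$ is accessible if and only if
\begin{equation}\label{main}
\int\omega\,d\mu=\omega_0,\qquad \int\beta(\omega)\,d\mu=\beta(\omega_0).
\end{equation}
It suffices to use fibers $\beta(\omega)+f(\omega)+\sigma(z)(\omega-\omega_0)^2$, with $\sigma$ linear in $z$ and $f$ a polynomial that is arbitrarily small together with any given number of its derivatives.}
\medskip

Necessity follows from the conservation laws. By (b) the quartic term of (\ref{H}) is negligible. By (c), $Q/N\to\omega_0$ and $H/N\to\beta(\omega_0)$ at the input. By (d), the same ratios tend to the two integrals in (\ref{main}) at the output. Finally, $N$ and $Q$ are constant, and $H(L)/H(0)\to1$ by (a) and (\ref{dH}). The next section proves sufficiency.

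\section*{\small{MULTIPHOTON MIXING INSTABILITIES}}

We consider a process in which $n\ge3$ pump photons are replaced by $m_j\ge1$ photons in each of several {\em product} lines, with $\sum m_j=n$. One product line, labeled $*$, has $m_*=1$. Lines other than the pump and the products are called {\em spectators}. Define the integer vector $r$ by $r_0=-n$, $r_j=m_j$ for the products and $r_j=0$ for the spectators. We require $\sum_jr_j\omega_j=0$.

In this section $\beta_j$ denotes the values in a fixed uniform reference fiber, and these values are used in (\ref{ab}). We put
\[
\delta_j=\omega_j-\omega_0,\qquad \Delta_j=\beta_j-\beta_0,\qquad w_j=\omega_j^2/(2\beta_j),
\]
and take the tapered fiber to have the propagation constants $\beta_j+\sigma(z)\delta_j^2$.

The strength of the process is given by a recursion. Let $\nu$ be a multi-index over the product lines other than $*$, with $0\le\nu_j\le m_j$. Write $|\nu|=\sum\nu_j$, $\delta_\nu=\sum\nu_j\delta_j$ and $\Delta_\nu=\sum\nu_j\Delta_j$, and let $\hat\nu$ be the largest multi-index, so that $|\hat\nu|=n-1$. For the reference fiber, set $G(\omega,k)=g\omega^2/[k^2-\beta^2(\omega)]$ if $\omega\in W$, and $G=0$ otherwise. Starting from $p_0=1$, $q_0=0$ and $q_\nu=1$ for $|\nu|=1$, define
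\begin{align}
p_\nu&=G(\omega_0-\delta_\nu,\beta_0-\Delta_\nu)\sum_{\nu^1+\nu^2+\nu^3=\nu}p_{\nu^1}p_{\nu^2}q_{\nu^3},&&1\le|\nu|\le n-2,\nonumber\\
q_\nu&=G(\omega_0+\delta_\nu,\beta_0+\Delta_\nu)\sum_{\nu^1+\nu^2+\nu^3=\nu}q_{\nu^1}q_{\nu^2}p_{\nu^3},&&2\le|\nu|\le n-1,\label{rec}\\
T&=\sum_{\nu^1+\nu^2+\nu^3=\hat\nu}p_{\nu^1}p_{\nu^2}q_{\nu^3},\nonumber
\end{align}
where terms containing $q_0$ are omitted. By induction, $T$ is a polynomial in the factors $G$, homogeneous of degree $n-2$, with nonnegative coefficients.

We impose three conditions on the reference fiber:
\begin{itemize}
\item[(C1)] the integer vectors $c$ with $\sum_jc_j\beta_j=0$ are exactly the multiples of $r$;
\item[(C2)] $\Gamma\equiv2\left(\sum_jr_jw_j\right)^2-\sum_jr_j^2w_j^2\ne0$;
\item[(C3)] $T\ne0$.
\end{itemize}
The first says that the chosen process is phase matched and no other is. It also keeps the denominators in (\ref{rec}) away from zero, because a zero would give a nontrivial relation with $\sum|c_j|\le2n-2$, whereas $\sum|r_j|=2n$.

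\medskip\noindent{\bf Conversion lemma.} {\em Assume (C1)--(C3) and fix $0<\eta<1/2$. For every sufficiently small $\epsilon$ there are a linear taper, with $\sigma=O(\epsilon)$ and $L=O(\epsilon^{-n})$, and a solution of (\ref{model}) with $N=\epsilon+O(\epsilon^2)$ and $E=O(\sqrt\epsilon)$, in which the pump carries the fraction $1-\eta$ of the photons at the input and the fraction $\eta$ at the output. The rest is shared among the forward product lines in proportion to $m_j$. All these fractions hold up to errors $O(\epsilon)$.}
\medskip

The constants below may depend on the reference fiber and on $\eta$, but not on $\epsilon$.

{\em Normal form.} We have $\dot a_j=i\partial H/\partial\bar a_j$ and $\dot b_j=i\partial H/\partial\bar b_j$, where $u_j=(a_j+\bar b_j)/\sqrt{2\beta_j}$ and
\[
H=\sum_j\beta_j(|a_j|^2+|b_j|^2)+\sum_j(2\sigma\beta_j\delta_j^2+\sigma^2\delta_j^4)|u_j|^2+\frac g2\langle|E|^4\rangle .
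\]
Give each amplitude the weight 1, $\sigma$ the weight 2, and the constant $\dot\sigma$ the weight $2n+2$. We apply Birkhoff's procedure \cite{akn} in order of increasing weight. A generating polynomial of weight $l\ge4$ removes the terms of weight $l$ that do not commute with the first sum in $H$. Its other effects have higher weight. This includes the term caused by its dependence on $z$, because $\dot\sigma\partial_\sigma$ raises the weight by $2n$. Every step respects the symmetries generated by $N$ and $Q$. We stop when the remainder has weight at least $6n+2$.

Write the new amplitudes as $\sqrt\epsilon A_j$ and $\sqrt\epsilon B_j$, put $\sigma=\epsilon s$ with $|\dot s|=\epsilon^n$, and divide the Hamiltonian by $\epsilon$. On bounded sets of $(A,B,s)$,
\begin{equation}\label{near}
(a,b)=\sqrt\epsilon\,[(A,B)+O(\epsilon)],
\end{equation}
and the equations of motion are those of a polynomial Hamiltonian $Z$, up to errors $O(\epsilon^{3n})$.

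Take a monomial of $Z$. Let $\alpha_j$ be the power of $A_j$ in it minus that of $\bar A_j$, and define $\tilde\alpha_j$ in the same way for $B_j$. By (C1), $\alpha+\tilde\alpha$ is a multiple of $r$, so its entries sum to zero. Conservation of $N$ gives $\sum\alpha_j=\sum\tilde\alpha_j$. Hence both sums vanish.

It follows that $Z$ conserves $\sum_j|B_j|^2$ and every combination
\[
(|A_j|^2+|B_j|^2)-r_j(|A_*|^2+|B_*|^2).
\]
It also follows that $Z$ has no term linear in the backward or spectator amplitudes. We start with these amplitudes equal to zero, and with
\begin{equation}\label{actions}
|A_0|^2=1-nJ,\qquad |A_j|^2=m_jJ\ \hbox{ for the products},\qquad J=|A_*|^2 .
\end{equation}
Over a length $O(\epsilon^{-n})$ the conserved quantities drift by $O(\epsilon^{2n})$. Therefore (\ref{actions}) persists to this accuracy, and the backward and spectator intensities remain $O(\epsilon^{2n})$. Their effect on the equations for the other amplitudes is of the same order.

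With the backward and spectator amplitudes set to zero, $Z$ is a polynomial in $I_j=|A_j|^2$, in $X=A_0^n\prod\bar A_j^{m_j}$ and in $\bar X$. Its leading terms are
\begin{align}
Z={}&\sum\beta_jI_j+\epsilon\Big[s\sum\delta_j^2I_j+g\Big(\sum w_jI_j\Big)^2-\frac g2\sum w_j^2I_j^2+O(\epsilon)\Big]\nonumber\\
&+\epsilon^{n-1}\left[CX+\bar C\bar X+O(\epsilon)\right],\label{Z}
\end{align}
where the first line collects all the terms that depend only on the $I_j$, $s$ and $\epsilon$.

{\em Coupling coefficient.} We claim that
\begin{equation}\label{C}
C=g\,T\,w_0^{n/2}\prod w_j^{m_j/2}.
\end{equation}
To compute $C$ we may set $\sigma=\dot\sigma=0$ and $\epsilon=1$, and regard each $E_l$ as a power series in the new pump and product amplitudes. We substitute these series into (\ref{model}) and compare coefficients of monomials containing no factor $I_j$. The nonlinear terms in the first line of (\ref{Z}) always supply such a factor and do not contribute. The second line first contributes at degree $2n-1$.

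For a monomial $M$ of lower degree, $d/dz$ therefore acts as multiplication by $ik_M$, where $k_M$ is its linear wave number. Denoting its coefficient by $[M]$, we get
\[
E_l[M]=G(\omega_l,k_M)\,(|E|^2E)[M]
\]
for degrees from 3 to $2n-3$, where $\omega_l$ is the frequency of $M$. In terms of the fields $\mathcal E_j=\sqrt{w_j}A_j$, this is the recursion (\ref{rec}). The number $p_\nu$ is the coefficient of $\mathcal E_0^{|\nu|+1}\bar{\mathcal E}^\nu$, and $q_\nu$ is that of $\bar{\mathcal E}_0^{|\nu|-1}\mathcal E^\nu$.

Now take $M_*=X/\bar A_*$, which has frequency $\omega_*$ and wave number $\beta_*$. The coefficient $E_*[M_*]$ cancels from the equation for the line $*$. However, $\dot A_*=i\beta_*A_*+iCM_*+\dots$ gives $\ddot A_*+\beta_*^2A_*=-2\beta_*CM_*+\dots$, so that
\[
2\beta_*\sqrt{w_*}\,C=g\omega_*^2\,(|E|^2E)[M_*].
\]
The last coefficient is $T$ multiplied by the factors $\sqrt{w_j}$ belonging to $M_*$. This proves (\ref{C}), and $C\neq0$ by (C3).

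{\em Phase locking.} Let $\phi=\sum r_j\arg A_j$, and keep $J$ in a compact part of $(0,1/n)$. The preceding estimates give
\begin{equation}\label{red}
\dot J=-\partial_\phi\mathcal H+O(\epsilon^{2n}),\qquad
\dot\phi=\partial_J\mathcal H+O(\epsilon^{2n}),
\end{equation}
where $\mathcal H=\epsilon h(J,s,\epsilon)+\epsilon^{n-1}v(J,\phi,s,\epsilon)$ is obtained by inserting (\ref{actions}) into (\ref{Z}) and dropping a constant. The functions $h$ and $v$ are smooth, and at $\epsilon=0$
\[
\partial_Jh=g\Gamma J+s\sum m_j\delta_j^2+\hbox{const},\qquad v=2C|X|\cos\phi ,
\]
with $|X|$ a positive function of $J$.

By (C2), the zero of $\partial_Jh$ at $\epsilon=0$ is a nonconstant affine function of $s$. We let $s$ run over the interval on which this zero moves from $\eta/n$ to $(1-\eta)/n$. This interval does not depend on $\epsilon$, so $L=O(\epsilon^{-n})$.

Let $\varsigma$ be the sign of $\Gamma$. Of the two values $\phi=0,\pi$, choose the one at which $\partial_\phi^2v$ has the sign $\varsigma$. The equations $\partial_Jh+\epsilon^{n-2}\partial_Jv=0$ and $\partial_\phi v=0$ have there, at $\epsilon=0$, a triangular Jacobian with nonzero diagonal. The implicit function theorem gives a critical point $(J_c(s),\phi_c(s))$ of $\mathcal H$. It lies within $O(\epsilon)$ of the point found at $\epsilon=0$, and its $s$-derivatives are bounded uniformly in $\epsilon$. We start the solution at this point and put
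\[
x=J-J_c,\qquad \psi=\phi-\phi_c,\qquad U(x,\psi,s)=\varsigma\,[\mathcal H(J,\phi,s)-\mathcal H(J_c,\phi_c,s)].
\]

For every $s$, the function $U$ and its gradient vanish at $x=\psi=0$, and hence the same is true of $\partial_sU$. The $xx$, $x\psi$ and $\psi\psi$ derivatives of both are $O(\epsilon)$, $O(\epsilon^{n-1})$ and $O(\epsilon^{n-1})$. Since $n\ge3$, the mixed term $\epsilon^{n-1}|x\psi|$ is negligible against $\epsilon x^2+\epsilon^{n-1}\psi^2$. In a small square $|x|,|\psi|\le d$, independent of $\epsilon$, we therefore have
\begin{equation}\label{U}
U\ge c_1(\epsilon x^2+\epsilon^{n-1}\psi^2),\qquad |\partial_sU|\le c_2U,
\end{equation}
with positive constants $c_1,c_2$. Define
\[
\tilde U=U+\varsigma\dot s\,(\psi\,\partial_sJ_c-x\,\partial_s\phi_c)=U+O(\epsilon^n).
\]
Equations (\ref{red}) become $\dot x=-\varsigma\partial_\psi\tilde U+O(\epsilon^{2n})$ and $\dot\psi=\varsigma\partial_x\tilde U+O(\epsilon^{2n})$. As long as the solution stays in the square,
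\[
\Big|\frac{d\tilde U}{dz}\Big|=|\dot s\,\partial_s\tilde U+O(\epsilon^{2n})|\le c_3\epsilon^n\left(|\tilde U|+\epsilon^n\right).
\]
Initially $\tilde U=0$, and $\epsilon^nL$ is bounded. Gronwall's inequality gives $\tilde U=O(\epsilon^n)$, and (\ref{U}) then gives $x^2=O(\epsilon^{n-1})$ and $\psi^2=O(\epsilon)$. For small $\epsilon$ the solution thus never reaches the boundary of the square, and all the estimates hold up to $z=L$. Together with (\ref{near}) and (\ref{actions}), this proves the lemma.

{\em Choice of the process.} Let $\mu$ satisfy (\ref{main}). If it is concentrated at $\omega_0$, an unperturbed pump realizes it, so we assume that its variance is positive. We approximate $\mu$ by $n\ge3$ points $\omega_0+\delta_i$ of equal weight, numbered $i=1,\dots,n$ from here on. After a small shift and contraction, the points are interior to $W$ and $\sum\delta_i=0$.

A further small displacement within the hyperplane $\sum\delta_i=0$ achieves two things. All the $\delta_i$ become multiples of one spacing $\Omega$. Moreover, the only integer relations $\sum c_i\delta_i=0$ with $|c_i|\le2$ are those with all $c_i$ equal. This is possible because only finitely many proper subspaces have to be avoided. In particular the $\delta_i$ are distinct and nonzero. We take these points as the product lines, with all $m_i=1$.

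To make the process phase matched, add $\tau(\omega-\omega_0)^2$ to $\beta$, where
\[
\tau=-\frac{\sum_i[\beta(\omega_0+\delta_i)-\beta(\omega_0)]}{\sum_i\delta_i^2}.
\]
By (\ref{main}) and the positive variance, $\tau\to0$ as the approximation improves. We now regard the finitely many $\beta_j$ as parameters on the hyperplane $\sum r_j\beta_j=0$, as is customary in normal form theory \cite{bg}, and show that (C1)--(C3) hold almost everywhere on it.

Condition (C1) fails only on countably many proper subspaces. The function $\Gamma$ is rational and not identically zero, since it has a double pole where the propagation constant of one product line vanishes.

For (C3), we order the products so that each partial sum $\delta_1+\dots+\delta_k$ lies between the smallest and the largest $\delta_i$. To do so, take a negative $\delta_i$ next whenever the current sum is nonnegative, and a positive one otherwise. Such a choice is available because the total is zero. Let $*$ be the last line. The multi-indices are now subsets of $\{1,\dots,n-1\}$.

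By the absence of small relations, the frequencies $\omega_0\pm\delta_\nu$ occurring in the factors $G$ of (\ref{rec}) are all distinct, and none is a pump or product frequency. The factors whose frequencies lie in $W$ can thus be varied independently, each through its own spectator value of $\beta$. Following the chain $q_{\{1,2\}},q_{\{1,2,3\}},\dots,q_{\hat\nu}$ shows that $T$ contains the monomial
\[
\prod_{k=2}^{n-1}G(\omega_0+\delta_1+\dots+\delta_k,\ \beta_0+\Delta_1+\dots+\Delta_k).
\]
All its frequencies lie in $W$, by our ordering, and it cannot cancel because the coefficients of $T$ are nonnegative. Hence $T$ is not identically zero, and (C3) holds almost everywhere.

An arbitrarily small change of the $\beta_j$ therefore secures (C1)--(C3), and an interpolating polynomial with arbitrarily small coefficients realizes it. We apply the lemma to a sequence of ever better approximations of $\mu$. Along it we let $\eta\to0$, and at each stage we choose $\epsilon$ last and small enough. Requirements (a)--(d) follow, and the main result is proved.

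\section*{\small{FIBERS WITH TWO ZERO-DISPERSION POINTS}}

Let $\beta''$ have exactly two zeros $\omega_{Z1}<\omega_{Z2}$ in $W$, both simple, and be negative between them. We assume that the window is wide enough in two respects: a line $\ell$ is tangent to the graph at two interior points $\omega_{T1}<\omega_{T2}$, and the chord joining the ends of the graph lies above it. By Rolle's theorem, a line meets the graph at most four times, counting multiplicity. It follows that $\omega_{T1}<\omega_{Z1}<\omega_{Z2}<\omega_{T2}$, and that $\beta>\ell$ except at the two points of tangency.

Suppose that $\omega_0$ lies outside the open interval $(\omega_{T1},\omega_{T2})$. Then the graph lies above the tangent at $\omega_0$ and touches it at no more than one other point. By (\ref{main}), the difference between $\beta$ and this tangent has zero mean, so $\mu$ is concentrated on the contact points. The condition on the mean frequency leaves only the pump itself. If $\omega_0$ is strictly outside the interval and the tangent stays above $-\beta$, the bound (\ref{F}) also holds in the uniform fiber for all small $P$.

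Suppose instead that $\omega_0$ lies inside the interval. Consider the two distributions with mean $\omega_0$ that are supported on $\{\omega_{T1},\omega_{T2}\}$ and on $\{\omega_{\min},\omega_{\max}\}$. The mean of $\beta$ is below $\beta(\omega_0)$ for the first and above it for the second. A mixture of the two satisfies (\ref{main}) and has no photons at $\omega_0$. Thus {\em the pump can be converted if and only if $\omega_{T1}<\omega_0<\omega_{T2}$, and in that case it can be depleted completely.}

At low power, the closed curve of \cite{bso} describes those solutions of (\ref{main}) that consist of two equal lines. It always ends strictly inside this interval. Indeed, for $\omega_0=\omega_{T1}$ or $\omega_{T2}$ and $P=0$, the ratio $(K_++K_--2K_0)/\delta^2$ is positive for every $\delta$ with both sidebands in $W$, including the limit $\delta\to0$. By compactness it stays positive for nearby $\omega_0$ and small $P$, so (\ref{mid}) holds. Next to each tangency point there is therefore an interval of pumps that have no FWM gain at any detuning and can nevertheless be depleted completely.

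The main result also gives optimal efficiencies. The best accessible mean of any continuous function of frequency is its maximum under the two linear constraints (\ref{main}). As an example, let $y$ be the frequency measured from the midpoint of the ZD points, which lie at $\pm y_Z$. Take $\beta$ to be an affine function plus a positive multiple of $y^4-6y_Z^2y^2$, on a window containing $\pm\sqrt6\,y_Z$. For a pump at $y_0$, the FWM curve is
\begin{equation}\label{ell1}
\delta^2=6(y_Z^2-y_0^2).
\end{equation}
Let $Y=\int y^2d\mu$. From (\ref{main}) and $\int y^4d\mu\ge Y^2$ we obtain
\[
(Y-y_0^2)(Y+y_0^2-6y_Z^2)\le0 .
\]
For $y_0^2\le3y_Z^2$, the largest value $Y=6y_Z^2-y_0^2$ is attained by two lines at $\pm\sqrt Y$ with weights $(1\pm y_0/\sqrt Y)/2$. The largest accessible mean square width is therefore
\begin{equation}\label{ell2}
\delta_{\rm rms}^2=2(3y_Z^2-y_0^2).
\end{equation}
The ellipses (\ref{ell1}) and (\ref{ell2}) touch at $y_0=0$. The first ends at the ZD points, and the second at the tangency points $y_0=\pm\sqrt3\,y_Z$.

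The general proof adjusts the fiber by a small polynomial. For depletion of a pump in normal dispersion, a change of $\beta''$ by an arbitrarily small constant is enough under the following assumptions. Let $\omega_{T1}<\omega_0<\omega_{Z1}$; the other side is treated in the same way. Suppose that $\beta$ is analytic, with infinitely many nonzero derivatives of each parity at $\omega_0$. Suppose also that the tangent at $\omega_0$ stays above $-\beta$, and that the effective index $c\beta/\omega$ varies over $W$ by a factor of at most $3/2$. We show that, for every large $n$, the lemma applies to the cascade of \cite{erkintalo},
\begin{equation}\label{cascade}
n\,\omega_0\ \to\ (n-1)(\omega_0-\Omega)+[\omega_0+(n-1)\Omega].
\end{equation}

Since the pump lies above the double tangent, the graph passes below the tangent at $\omega_0$ somewhere to the right. By the bound on the number of intersections, the first crossing is simple. Let $\ell_\Omega$ be the line through the points of the graph at $\omega_0-\Omega$ and $\omega_0$. Its first crossing $\omega_\times(\Omega)>\omega_0$ is continuous for small $\Omega\ge0$. Hence $[\omega_\times(\Omega)-\omega_0]/\Omega$ takes every large integer value $n-1$, at some small $\Omega=\Omega_n$, and there (\ref{cascade}) is phase matched.

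Every wave number in (\ref{rec}) now lies on $\ell_\Omega$. The corresponding frequencies lie between $\omega_0$ and $\omega_\times$ or below $\omega_0-\Omega$, where $|\ell_\Omega|<\beta$. All nonzero factors $G$ are therefore negative, and all terms of $T$ have the same sign. The term built from $p_1,\dots,p_{n-2}$ in succession uses only frequencies in $W$, so $T\ne0$.

For (C2), put $\bar w=\sum m_jw_j/n$. Since $w$ is proportional to the frequency divided by the effective index, and $\sum m_j\omega_j=n\omega_0$, we have $2/3\le\bar w/w_0\le3/2$. Hence $\Gamma/n^2<2(\bar w-w_0)^2-w_0^2<0$.

For (C1), take $\Omega$ slightly above $\Omega_n$, in an interval on which the set of indices $j$ with $\omega_j\in W$ is fixed. Restore phase matching by adding $\tau(\Omega)(\omega-\omega_0)^2$, where $\tau(\Omega_n)=0$. Conditions (C2) and (C3) persist, and for any integer vector $c$
\[
\sum_jc_j\beta_j=\sum_je_j\,\beta(\omega_0+j\Omega),\qquad e_j=c_j-r_j\frac{\sum_lc_l\,l^2}{\sum_lr_l\,l^2}.
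\]
If this analytic function of $\Omega$ vanished identically, expansion at $\Omega=0$ would give $\sum_je_jj^l=0$ for infinitely many even and infinitely many odd $l$. Letting $l\to\infty$ eliminates the pairs $e_{\pm j}$ in order of decreasing $|j|$, and then $e_0=0$ as well. So $c$ would be a multiple of $r$. Thus (C1) holds for all but countably many $\Omega$, and in particular for values arbitrarily close to $\Omega_n$.

\section*{\small{CONCLUSIONS}}

We have characterized the spectra that a weak continuous pump can generate from an arbitrarily weak seed in an almost uniform Kerr fiber. They are exactly the distributions with the mean frequency and the mean propagation constant of the pump. For two ZD points, conversion stops at the double tangent of the dispersion curve, which lies strictly beyond the ends of the FWM curve of \cite{bso}.

The result gives the limits of the lossless model and is not a device design. The seeds have prepared amplitudes and phases. The taper has an excursion of the order of the Kerr shift, and its length in our proof grows as the $n$-th inverse power of the pump intensity, so loss and Raman scattering will restrict the orders $n$ that can be observed. Both the taper and the small adjustment of the dispersion are used in the proof. We have not decided whether a pump between the FWM curve and the double tangent is nonlinearly stable in an exactly uniform fiber.

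\end{document}
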